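\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathcal B}
\newcommand{\X}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\dd}{\mathfrak d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\wick}[1]{{:}#1{:}}

\title[The $\Phi^4_3$ model for the harmonic oscillator]{The parabolic $\Phi^4_3$ model for the harmonic oscillator: a short proof of global existence and ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

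\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Deya, Fukuizumi and Thomann on the dynamical $\Phi^4_3$ model with harmonic potential: the equation is globally well posed and has a non-Gaussian invariant measure. The argument rests on one short-time estimate, derived from Mehler's formula without paraproducts. It gives coming down from infinity, the convergence of the approximations, and a coupling. Uniqueness and exponential convergence, which these authors prove for small coupling constants, follow for every coupling constant and in total variation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and main result}

Let $H=-\Delta+|x|^2$ on $\R^3$, let $\la>0$, and let $\xi$ be a space-time white noise. We study the formal equation
\[
(\partial_t+H)X=-\la X^3+\infty\cdot X+\xi,
\]
a real version of the stochastic Gross--Pitaevskii equation for a trapped condensate. Its solution is defined as the limit of the solutions of
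\begin{equation}\label{eq:approx}
(\partial_t+H)X^{(n)}=-\la (X^{(n)})^3+\mathfrak c^{(n)}X^{(n)}+e^{-\eps_nH}\xi,\qquad X^{(n)}_0=u,
\end{equation}
where $\eps_n=2^{-n}$ and $\mathfrak c^{(n)}$ is a deterministic function of $x$.

For the Laplacian on the torus, local solutions come from regularity structures \cite{Hai} or paracontrolled calculus \cite{GIP}. Mourrat and Weber \cite{MW} proved that they come down from infinity, and Moinat and Weber \cite{MoW} gave a proof by the maximum principle. Jagannath and Perkowski \cite{JP} found a short route to global existence through an exponential transform. It takes the stochastic diagrams as given and uses paraproduct estimates.

The harmonic model was solved by Deya, Fukuizumi and Thomann. In \cite{DFT1} they develop a paracontrolled calculus for $H$ by microlocal analysis and construct the diagrams. In \cite{DFT2} they refine the diagrams, adapt the $L^p$ estimates of \cite{MW}, and prove uniqueness of the invariant measure for small $\la$ along the lines of \cite{DHYZ}. A recent preprint \cite{MM} concerns the Ginzburg--Landau equation with harmonic potential in the full subcritical regime. We have not compared its statements with ours and claim no priority over it.

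We reprove the main theorem of \cite{DFT2} without using any result of \cite{DFT1,DFT2}. The proof has four ingredients.

\smallskip\noindent
$(i)$ \emph{One local estimate.} We measure regularity by the increments $f(t)-e^{-rH}f(t-r)$. The Schauder estimate then reduces to Duhamel's formula, and both singular products are handled by one summation by parts. We prove the estimate for pairs of solutions, in an algebra norm that also measures their difference, so it contains all the stability bounds we need. The increments are those of Gubinelli and Tindel \cite{GT}. The expansion is that of a controlled path \cite{Gub}, the product lemma is a form of reconstruction \cite{Hai,OW}, and resolvents are used to fix a scale as in \cite{Duch}.

\smallskip\noindent
$(ii)$ \emph{Comparison with an ODE.} A solution of large size $R$ is close to a solution of the noiseless equation for a time $cR^{-2}$, so it loses a fixed fraction of its size. This principle is the one used by Chevyrev and Gubinelli \cite{CG}; see also \cite{MoW}.

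\smallskip\noindent
$(iii)$ \emph{Second moments only.} Two consecutive approximations of the diagrams differ by a power of $\eps_n$. This pays for a union bound over a grid, so no sharp estimate of time increments is needed.

\smallskip\noindent
$(iv)$ \emph{Doeblin's condition.} Moving the initial datum along a segment while time runs steers one solution onto another, and Girsanov's theorem removes the control. Bailleul \cite{Bai} proved uniqueness on closed manifolds by a change of measure with a different control. Using the derivative of the flow as a control is the idea behind Bismut's formula; see \cite{HM} for singular equations.

\smallskip
Non-Gaussianity is detected by a fourth cumulant, as in \cite{GH,DFT2}. With our choice of test function its leading term is an exact derivative.

Write $\B^\alpha=\B^\alpha_{\infty,\infty}$ for the Besov spaces of $H$, and $W$ for the cylindrical Wiener process with $dW=\xi\,dt$. Set
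\[
\Psi_t=\int_0^te^{-(t-s)H}dW_s,\qquad \Upsilon_t=\int_0^te^{-(t-s)H}\wick{\Psi_s^3}\,ds .
\]

\begin{theorem}\label{thm:main}
Let $\la>0$, $0<\eps<\frac16$ and $\X=\B^{-\frac12-\eps}$. There are deterministic functions $\mathfrak c^{(n)}$ on $\R^3$ with the following properties.

\smallskip\noindent
$(i)$ Uniformly in $n$ and $|x|\le 2^{n/2}$,
\[
\mathfrak c^{(n)}(x)=\frac{3\la\,2^{n/2}}{8\sqrt2\,\pi^{3/2}}-\frac{3\la|x|}{8\pi}+\frac{3\la^2}{32\pi^2}\ln\big(2^{-n/2}\jx\big)+O(1).
\]

\noindent
$(ii)$ For $u\in\X$ and $T>0$, the solutions of \eqref{eq:approx} converge almost surely to a limit $X^u$ in $e^{-tH}u+\bigcap_{\eta>0}\mathcal C([0,T];\B^{-\frac12-\eta})$. Moreover $X^u-\Psi+\la\Upsilon\in\mathcal C((0,T];\B^{1-\eta})$ for every $\eta>0$.

\smallskip\noindent
$(iii)$ The operators $P_t\Phi(u)=\E[\Phi(X^u_t)]$ form a Markov semigroup on $\X$. It has an invariant probability measure $\nu$, and no invariant probability measure is Gaussian.

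\smallskip\noindent
$(iv)$ The measure $\nu$ is unique. There are $C,c>0$ such that, for all $u\in\X$, $T\ge1$ and bounded Borel $\Phi:\X\to\R$,
\[
\Big|P_T\Phi(u)-\int\Phi\,d\nu\Big|\le Ce^{-cT}\min\big(\|\Phi\|_\infty,\operatorname{Lip}\Phi\big).
\]
\end{theorem}

\begin{remark}
In \cite{DFT2} the remainder in $(ii)$ has regularity $\frac34-\eta$, and $(iv)$ is proved for small $\la$ and Lipschitz $\Phi$. The proofs there take $\eps$ small. At $\eps=\frac16$ the flat cubic heat equation is already ill posed without noise \cite{COW}.
\end{remark}

\begin{remark}\label{rem:ct}
For the explicit counterterm of \cite{DFT2}, the error in $(i)$ contains a term of size $2^{-n/2}|x|^2$ (Proposition \ref{prop:ct}). It is therefore bounded only for $|x|\lesssim2^{n/4}$. We subtract this term to obtain $(i)$ on the whole range. Items $(ii)$--$(iv)$ are proved for both counterterms, and the limit $X^u$ is the same.
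\end{remark}

\subsection{Organization of the paper}

Section \ref{sec:setting} introduces the norms. Section \ref{sec:local} proves the local estimate, and Section \ref{sec:global} derives the global bounds and item $(ii)$. Sections \ref{sec:inv} and \ref{sec:ng} prove items $(iii)$ and $(iv)$. The diagrams and the counterterm are estimated in the two appendices.

\section{Setting and technical tools}\label{sec:setting}

Implicit constants may depend on $\la$, $\eps$, the exponents, and the function $\psi$ of Section \ref{sec:ct}. They never depend on $n$.

\subsection{Heat kernel and Besov spaces}

Let $p_r$ be the kernel of $e^{r\Delta}$. The kernel of $e^{-rH}$ is given by Mehler's formula
\[
K_r(x,y)=(2\pi\sinh2r)^{-3/2}\exp\Big(-\frac{|x-y|^2}{4\tanh r}-\frac{\tanh r}4|x+y|^2\Big).
\]
It is symmetric, and $0\le K_r(x,y)\le p_r(x-y)$. Each derivative or factor $\jx$ costs $(\tanh r)^{-1/2}$ and a fraction of the exponent. Hence, for all $k\in\mathbb N$, $l\ge0$ and $r>0$,
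\begin{equation}\label{eq:K}
\jx^l|\nabla_x^kK_r(x,y)|\lesssim r^{-(k+l)/2}e^{-r}p_{4r}(x-y).
\end{equation}

The norm of $\B^\alpha$ is $\sup_{j\ge0}2^{j\alpha}\|f_j\|_\infty$, where $f_j=\chi(2^{-j}\sqrt H)f$ is a smooth dyadic decomposition of $f$. We use the following standard consequence of Gaussian bounds \cite{DOS}. For $\phi$ supported in a fixed compact subset of $(0,\infty)$, the operators $\phi(rH)$, $r>0$, are bounded on $L^\infty$ by a constant times a fixed $\mathcal C^N$ norm of $\phi$. For $k=0,1$ this gives
\[
\|(rH)^ke^{-rH}f_j\|_\infty\lesssim(4^jr)^ke^{-c4^jr}\|f_j\|_\infty,\qquad \|f_j\|_\infty\lesssim\|(4^{-j}H)^ke^{-4^{-j}H}f\|_\infty .
\]
Summing over $j$, we obtain
\begin{equation}\label{eq:besov}
\|f\|_{\B^{2\theta}}\simeq\sup_{0<r\le1}r^{k-\theta}\|H^ke^{-rH}f\|_\infty\qquad(k\in\{0,1\},\ \theta<k).
\end{equation}

\subsection{Norms for pairs of functions}

In the rest of this section and in Sections \ref{sec:ref}--\ref{sec:prooflocal}, functions take values in $\R^2$ and are multiplied componentwise. Let $\omega(x)=\Lambda$ or $\omega(x)=\Lambda\jx^{4/5}$, with $\Lambda\ge0$, and set
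\[
|a|_x=\max(|a_1|,|a_2|)+\omega(x)|a_1-a_2|,\qquad \|f\|=\sup_x|f(x)|_x .
\]
Then $\|fg\|\le\|f\|\|g\|$ and $|a|_x\lesssim\langle x-y\rangle|a|_y$. Thus \eqref{eq:K} gives the same operator bounds for $\|\cdot\|$ as for $\|\cdot\|_\infty$, with constants independent of $\Lambda$. A scalar function is identified with a pair of equal components.

Let $J_r=(1+rH)^{-1}=\int_0^\infty e^{-s}e^{-srH}ds$. At scale $r$, we measure a rough function $F$ and a smooth function $g$ by
\begin{gather*}
\|F\|_r=\|J_rF\|,\qquad [g]_r=\|g\|+\{g\}_r,\\
\{g\}_r=r^{1/2}\big(\|\nabla g\|+\|\jx g\|\big)+r\big(\|\Delta g\|+\|Hg\|\big).
\end{gather*}

\begin{lemma}\label{lem:scale}
For $0<r\le\rho$:
\begin{itemize}
\item[(a)] $\{e^{-\rho H}F\}_r\lesssim(r/\rho)^{1/2}\|F\|$ and $\|e^{-\rho H}F\|\lesssim\|F\|_\rho\lesssim\|F\|_r\lesssim\|F\|$;
\item[(b)] $\|gF\|_r\lesssim[g]_r\|F\|_r$;
\item[(c)] $[e^{-rH}(gF)-g\,e^{-rH}F]_r\lesssim\{g\}_r\|F\|_r$.
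\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:K}, the operators $J_r$, $r^{1/2}J_r\nabla$ and $A_r=(1+rH)e^{-rH}$ are uniformly bounded. Item (a) follows from \eqref{eq:K} and the identities $e^{-\rho H}=A_\rho J_\rho$ and $J_\rho=(\frac r\rho+(1-\frac r\rho)J_\rho)J_r$. With $G=J_rF$, the Leibniz rule gives
\[
gF=(1+rH)(gG)+2r\nabla\cdot(G\nabla g)-rG\Delta g .
\]
Applying $J_r$ proves (b). For (c), apply $e^{-rH}$ instead. The last two terms are bounded by \eqref{eq:K}, and what remains is
\[
A_r(gG)(x)-g(x)A_rG(x)=\int A_r(x,y)\big(g(y)-g(x)\big)G(y)\,dy .
\]
Differentiate at most twice, and use \eqref{eq:K} with $|g(y)-g(x)|_x\lesssim|x-y|\langle x-y\rangle\|\nabla g\|$.
\end{proof}

\subsection{Increments}

For a function of time and space, put
\[
S_rf(t)=e^{-rH}f(t-r),\qquad \delta_r=1-S_r .
\]
Then
\begin{equation}\label{eq:incr}
\delta_{2r}-\delta_r=S_r\delta_r,\qquad \delta_\rho f=\int_0^\rho S_r(\partial_t+H)f\,dr .
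\end{equation}
Let $T\le1$, and let $m(t)$ be a positive multiple of $t^{-\varsigma}$ for some $\varsigma\in[0,1]$. A continuous function $f$ on $(0,T]\times\R^3$ is \emph{$(m,\theta)$-regular} if
\[
\|f(t)\|\lesssim m(t),\qquad\|\delta_rf(t)\|\lesssim m(t)(r/t)^\theta\qquad(0<2r\le t\le T).
\]

\begin{lemma}\label{lem:reg}
Let $f$ be $(m,\theta)$-regular, with $0<\theta<\frac12$. For $t\le T$ and $r\le1$,
\[
\{e^{-rH}f(t)\}_r+\|f(t)-e^{-rH}f(t)\|\lesssim m(t)(r/t)^\theta .
\]
For $r\le t/2$, the same bound holds for $\|f(t)-f(t-r)\|$. Finally,
\begin{equation}\label{eq:decay}
\|\jx^{2\theta}f(t)\|+\sup_{r\le1}r^{1-\theta}\|He^{-rH}f(t)\|\lesssim m(t)t^{-\theta}.
\end{equation}
\end{lemma}

\begin{proof}
The bound on $\{e^{-rH}f(t)\}_r$ is immediate for $r>t/2$. Otherwise, let $k$ be the largest integer with $2^kr\le t/2$, and write
\[
f=\delta_rf+\sum_{0\le i<k}S_{2^ir}\delta_{2^ir}f+S_{2^kr}f .
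\]
By Lemma \ref{lem:scale}(a), the $i$-th term contributes $2^{-i/2}m(t)(2^ir/t)^\theta$ and the last one $2^{-k/2}m(t)$. These sum to the claimed bound because $\theta<\frac12$. The next two bounds follow from
\[
(1-e^{-rH})f=\int_0^rHe^{-sH}f\,ds,\qquad f(t)-f(t-r)=\delta_rf(t)-(1-e^{-rH})f(t-r).
\]
For the decay in \eqref{eq:decay}, use the first two bounds at the point $x$ with $r=\jx^{-2}$.
\end{proof}

\section{Local well-posedness for rough initial conditions}\label{sec:local}

\subsection{Renormalizing sequence}\label{sec:ct}

Extend $W$ to negative times. Omitting the index $n$, let
\[
Z(t)=\int_{-\infty}^te^{-(t-s+\eps_n)H}dW_s .
\]
Its covariance at $z=(t,x)$ and $z'=(t',x')$ is $C(z,z')=\frac12\int_{|t-t'|+2\eps_n}^\infty K_s(x,x')\,ds$. Fix $\psi\in\mathcal C_c^\infty(\R)$ with $\psi(0)=0$, and define
\begin{gather*}
a(x)=C(z,z),\qquad b(x)=2\int_0^\infty\!\!\int K_r(x,y)\,C\big((r,x),(0,y)\big)^2dy\,dr,\\
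q(x)=\eps_n^{-1/2}\psi(\eps_n|x|^2),\qquad \mathfrak c^{(n)}=3\la(a-q)-9\la^2b .
\end{gather*}
The counterterm of \cite{DFT2} corresponds to $\psi=0$. The next statement is proved in Appendix \ref{app:ct}.

\begin{proposition}\label{prop:ct}
Let $\psi_0(y)=\frac1{16\pi^{3/2}}\int_0^2s^{-3/2}(1-e^{-sy})\,ds$. For $|x|\le2^{n/2}$,
\begin{align*}
a(x)&=\frac{2^{n/2}}{8\sqrt2\,\pi^{3/2}}-\frac{|x|}{8\pi}+\eps_n^{-1/2}\psi_0(\eps_n|x|^2)+O(1),\\
b(x)&=-\frac1{96\pi^2}\ln\big(2^{-n/2}\jx\big)+O(1).
\end{align*}
\end{proposition}

Choosing $\psi=\psi_0$ on $[0,1]$ gives item $(i)$ of Theorem \ref{thm:main}.

Multiplying $X^{(n)}$ by $\sqrt\la$ turns the coupling constant into $1$, and replaces $(\xi,Z,a,q,b)$ by $(\sqrt\la\xi,\sqrt\la Z,\la a,\la q,\la^2b)$. This affects only the constants below, so \emph{from now on $\la=1$}.

\subsection{The diagrams}

Let $Q=Z^2-a+q$. Define $V$ and $Y$ by
\[
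(\partial_t+H)V=Q,\qquad(\partial_t+H)Y=Z^3-3(a-q)Z,\qquad V(-1)=Y(-1)=0 .
\]
Fix $0<\ka\le\frac1{100}$. For $t\ge0$ and $0<\rho\le1$, let $\bZ(t,\rho)$ be the list of the six functions
\begin{equation}\label{eq:diagrams}
\begin{gathered}
\rho^{\frac14+\ka}J_\rho Z,\qquad \rho^{\frac12+\ka}J_\rho Q,\qquad \rho^{-\frac14+\ka}\delta_\rho Y,\\
\rho^\ka J_\rho(Z\delta_\rho Y),\qquad \rho^\ka J_\rho(Q\delta_\rho V-b),\qquad \rho^{\frac14+\ka}J_\rho(Q\delta_\rho Y-3bZ),
\end{gathered}
\end{equation}
evaluated at time $t$. Set $|\bZ|_L=\sup_{t\le L,\,\rho\le1}\|\bZ(t,\rho)\|$.

\begin{proposition}\label{prop:diagrams}
For all $L,p\ge1$, we have $|\bZ^{(1)}|_L\in L^p(\Omega)$ and
\[
\big\|\,|\bZ^{(n+1)}-\bZ^{(n)}|_L\big\|_{L^p(\Omega)}\lesssim_{L,p}2^{-\ka n/10}.
\]
This remains true if the two lists are built from two different functions $\psi$.
\end{proposition}

The proof is in Appendix \ref{app:diagrams}. It follows that $(\bZ^{(n)})$ converges almost surely and in every $L^p$, that the limit does not depend on $\psi$, and that $\sup_n|\bZ^{(n)}|_L$ has moments of all orders.

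\subsection{Reformulation of the dynamics}\label{sec:ref}

Add a bounded force $h$ to the right-hand side of \eqref{eq:approx}. It will vanish except in Section \ref{sec:inv}. As in \cite{DPD}, set $w=X^{(n)}-Z$, and let $U=w+Y$. Then
\begin{equation}\label{eq:w}
(\partial_t+H)U=-\cN-w^3,\qquad \cN=3\big(Qw+3b(Z+w)\big)+3Zw^2-h .
\end{equation}
In mild form,
\begin{equation}\label{eq:mild}
\begin{aligned}
w(t)&=e^{-tH}w(0)-\Theta(t)-\int_0^te^{-(t-s)H}w(s)^3ds,\\
\Theta(t)&=\delta_tY(t)+\int_0^te^{-(t-s)H}\cN(s)\,ds .
\end{aligned}
\end{equation}
We read these equations for pairs. The two components may have different $n$, $\psi$, $h$ and $w(0)$. When $\omega$ is unbounded, only $w(0)$ will differ. We say that the \emph{data have size $M\ge1$ on $[0,L]$} if
\[
|\bZ|_L\le M,\qquad \|h(t)\|_r\le Mr^{-1/4}\quad(t\le L,\ r\le1).
\]
By \eqref{eq:incr} and Lemma \ref{lem:scale}(a), this implies $\|\delta_rV\|\lesssim Mr^{\frac12-\ka}$. Writing $Y(t)$ as a sum of increments over intervals of length at most one also gives $\|Y\|\lesssim M$.

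Fix $\sigma=\frac14+\max(\frac\eps2,\frac1{100})<\frac13$. Since $3\sigma<1$ and the coefficients are bounded for fixed $n$, Picard iteration in the norm $\sup_tt^\sigma\|w(t)\|$ gives a unique local solution whenever $t^\sigma\|e^{-tH}w(0)\|$ is bounded. This solution continues as long as $\|w(t)\|$ stays bounded. Our task is to bound it uniformly in $n$.

\begin{proposition}\label{prop:local}
There is $c\in(0,\frac16)$, independent of $\Lambda$, with the following property. Let the data have size $M$ on $[0,1]$, let $R\ge M^5$ and $T=cR^{-2}$, and assume that $\|e^{-tH}w(0)\|\le R(T/t)^\sigma$ on $(0,T]$. Then $w$ exists on $(0,T]$, where
\[
\|w(t)-e^{-tH}w(0)\|\le R,\qquad\|\Theta(t)\|\lesssim M^2R^{3/5},
\]
and $U$ is $\big(R(T/t)^\sigma,\frac12-\ka\big)$-regular. The same holds from any starting time $s$ if the data have size $M$ on $[0,s+1]$.
\end{proposition}

\subsection{The product estimate}

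The next lemma says that if the increments of $f$ are close to $f'$ times those of $A$, then a renormalized product of $F$ with $A$ controls the product of $F$ with $f$.

\begin{lemma}\label{lem:product}
Let $\beta,\beta',\gamma>0$ satisfy $\beta<\min(\gamma,\beta'+\frac15)$, and let $M\ge1$. Let $F$ and $B$ be bounded at each time, and let $f'$ be $(m,\frac15)$-regular. Assume that, at time $t$ and for $0<2r\le t\le T$,
\begin{gather*}
\|F\|_r\lesssim Mr^{-\beta},\qquad\|\delta_rA\|\lesssim Mr^{\beta'},\qquad\|F\delta_rA-B\|_r\lesssim Mr^{\beta'-\beta},\\
\|\delta_rf-f'\delta_rA\|\lesssim m(t)(r/t)^\gamma .
\end{gather*}
Then, in the same range,
\[
\|F\delta_rf-Bf'\|_r\lesssim M^2m(t)\,r^{-\beta}(r/t)^{\min(\beta',\gamma)} .
\]
\end{lemma}

\begin{proof}
Fix $t$, and write $m=m(t)$ and $r_i=2^{-i}r$. For $i\ge1$ put
\[
f_i=S_{r_i}\delta_{r_i}f(t),\qquad A_i=S_{r_i}\delta_{r_i}A(t),\qquad g_i=e^{-r_iH}f'(t).
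\]
By \eqref{eq:incr}, $\delta_rf=\sum_{i\ge1}f_i$ and $FA_i=\Xi_{i-1}-\Xi_i$, where $\Xi_i=F\delta_{r_i}A-B$. Since $g_i\Xi_i\to-Bf'$ uniformly, summation by parts gives
\begin{equation}\label{eq:abel}
F\delta_rf-Bf'=\sum_{i\ge1}F(f_i-g_iA_i)+g_1\Xi_0+\sum_{i\ge1}(g_{i+1}-g_i)\Xi_i .
\end{equation}
Lemma \ref{lem:reg} gives $[g_1]_r\lesssim m$ and
\[
\{g_i\}_{r_i}+[g_{i+1}-g_i]_{r_i}+\|g_i-f'(t-r_i)\|\lesssim m(r_i/t)^{1/5}.
\]
With the increments evaluated at time $t-r_i$,
\[
f_i-g_iA_i=e^{-r_iH}\big(\delta_{r_i}f-g_i\delta_{r_i}A\big)+\big(e^{-r_iH}(g_i\delta_{r_i}A)-g_ie^{-r_iH}\delta_{r_i}A\big).
\]
Hence, by Lemma \ref{lem:scale}(a) and (c),
\[
[f_i-g_iA_i]_{r_i}\lesssim m(r_i/t)^\gamma+Mm(r_i/t)^{1/5}r_i^{\beta'} .
\]
Now use $\|\cdot\|_r\lesssim\|\cdot\|_{r_i}$ and Lemma \ref{lem:scale}(b) in \eqref{eq:abel}. The middle term is $O(Mm\,r^{\beta'-\beta})$. The $i$-th term of each series is at most a constant times
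\[
M^2m\,r_i^{-\beta}\big((r_i/t)^\gamma+(r_i/t)^{1/5}r_i^{\beta'}\big).
\]
Both series converge geometrically, and $r\le r/t$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:local}}\label{sec:prooflocal}

Set $m=m(t)=2R(T/t)^\sigma\ge1$ and $\cR_\rho=\delta_\rho U+3w\,\delta_\rho V$. We show that, for small $c$, the bounds
\begin{equation}\label{eq:boot}
\|w(t)\|\le m(t),\qquad\|\cR_\rho(t)\|\le m(t)(\rho/t)^{3/5}\qquad(0<2\rho\le t\le T')
\end{equation}
for some $T'\le T$ imply the same bounds with $\frac34m$ in place of $m$, together with the three conclusions on $(0,T']$.

This is enough. For fixed $n$, we have $\|(\partial_t+H)w\|=O(t^{-3\sigma})$, and so $\|\cR_\rho(t)\|=O(\rho t^{-3\sigma})$ by \eqref{eq:incr}. Thus \eqref{eq:boot} holds for small $T'$, and the best constant in it is continuous in $T'$. The bounds therefore extend to $T'=T$.

Below, implicit constants do not depend on $c$. Note that $M^2T^{1/5}\le c^{1/5}$.

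\smallskip\noindent
\emph{Step 1: regularity.} The bounds on $\delta_\rho V$ and $\delta_\rho Y$ give
\[
\|\delta_\rho U\|\lesssim m(\rho/t)^{\frac12-\ka},\qquad\|\delta_\rho Y\|\le(\rho/t)^{1/5}.
\]
So $U$ is $(m,\frac12-\ka)$-regular and $w$ is $(m,\frac15)$-regular. Next,
\[
\delta_\rho(w^2)+2w\,\delta_\rho Y=2w\,\delta_\rho U-(\delta_\rho w)^2-\big(S_\rho(w^2)-(S_\rho w)^2\big).
\]
With $v_r=e^{-rH}w(t-\rho)$, differentiating $e^{-(\rho-r)H}(v_r^2)$ in $r$ gives
\[
S_\rho(w^2)-(S_\rho w)^2=\int_0^\rho e^{-(\rho-r)H}\big(2|\nabla v_r|^2+|x|^2v_r^2\big)\,dr .
\]
By Lemma \ref{lem:reg}, the integrand is $O(m^2r^{-1}(r/t)^{2/5})$. Therefore
\begin{equation}\label{eq:square}
\|\delta_\rho(w^2)+2w\,\delta_\rho Y\|\lesssim m^2(\rho/t)^{2/5}.
\end{equation}

\noindent
\emph{Step 2: the products.} By \eqref{eq:boot} and \eqref{eq:square}, Lemma \ref{lem:product} applies with each row of the following table.
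\[
\begin{array}{ccccc|ccc|c}
F&A&B&f&f'&\beta&\beta'&\gamma&\text{weight}\\ \hline
Q&V&b&U&-3w&\frac12+\ka&\frac12-\ka&\frac35&m\\[2pt]
Z&Y&0&w^2&-2w&\frac14+\ka&\frac14-\ka&\frac25&m^2
\end{array}
\]
Let $0<r\le t$ and $g=S_{r/2}w(t)$. At time $t$,
\begin{align*}
Qw+3b(Z+w)-Qg&=(Q\delta_{r/2}U+3bw)-(Q\delta_{r/2}Y-3bZ),\\
Zw^2&=Z\,S_{r/2}(w^2)+Z\delta_{r/2}(w^2).
\end{align*}
The two applications of the lemma, the last diagram in \eqref{eq:diagrams} and Lemma \ref{lem:scale} now give
\begin{equation}\label{eq:N1}
\|\cN(t)-3Q(t)g\|_r\lesssim M^2\big(m\,r^{-\frac12-\ka}(r/t)^{1/5}+m^2r^{-\frac14-\ka}\big).
\end{equation}
Since $[g]_r\lesssim m$, we also get
\begin{equation}\label{eq:N2}
\|\cN(t)\|_r\lesssim M^2\big(m\,r^{-\frac12-\ka}+m^2r^{-\frac14-\ka}\big).
\end{equation}

\noindent
\emph{Step 3: closing the estimate.} Let $\Gamma(t)=M^2(m\,t^{\frac12-\ka}+m^2t^{\frac34-\ka})$. Since $\sigma<\frac13$, both $\Gamma(t)$ and $m^3t$ increase with $t$. Evaluating them at $T$ gives
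\begin{equation}\label{eq:small}
\Gamma(t)\lesssim M^2RT^{1/5}=c^{1/5}M^2R^{3/5}\le c^{1/5}R,\qquad m^3t\le8cR .
\end{equation}
Insert \eqref{eq:N2}, at time $s$ and scale $\min(s,t-s)$, into \eqref{eq:mild}. The integrals converge at $s=0$ because $\sigma+\frac12+\ka<1$ and $2\sigma+\frac14+\ka<1$. We obtain
\[
\|\Theta(t)\|\lesssim MT^{1/5}+\Gamma(t)\lesssim c^{1/5}M^2R^{3/5},\qquad\|w(t)-e^{-tH}w(0)\|\lesssim c^{1/5}R .
\]
For the remainder, \eqref{eq:incr} and \eqref{eq:w} give
\[
\cR_\rho(t)=-\int_0^\rho\big(S_r\cN-3w\,S_rQ+S_r(w^3)\big)(t)\,dr .
\]
Take $g=S_{r/2}w(t-r)$. By Lemma \ref{lem:reg}, $\{g\}_r+\|g-w(t)\|\lesssim m(r/t)^{1/5}$. With $\cN$ and $Q$ evaluated at time $t-r$, the first two terms of the integrand equal
\[
e^{-rH}(\cN-3Qg)+3\big(e^{-rH}(gQ)-g\,e^{-rH}Q\big)+3\big(g-w(t)\big)e^{-rH}Q .
\]
By Lemma \ref{lem:scale}, this is bounded by the right-hand side of \eqref{eq:N1}. Integrating in $r$ and using \eqref{eq:small},
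\[
\|\cR_\rho(t)\|\lesssim(\rho/t)^{3/5}\big(\Gamma(t)+m^3t\big)\lesssim c^{1/5}R\,(\rho/t)^{3/5}.
\]
For small $c$, this improves \eqref{eq:boot} as required. \qed

\section{A priori bounds and globalization argument}\label{sec:global}

In the statements of this section, all functions are scalar.

\subsection{Coming down from infinity}

\begin{theorem}\label{thm:cdfi}
Let the data have size $M$ on $[0,L+1]$, and let $t^\sigma\|e^{-tH}w(0)\|_\infty$ be bounded on $(0,1]$. Then $w$ exists on $(0,L]$. Uniformly in $w(0)$, for $0<t_0\le t\le L$,
\[
\|w(t)\|_\infty\lesssim t^{-1/2}+M^5,\qquad\|U(t)\|_{\B^{1-2\ka}}\lesssim_{t_0}M^{10}.
\]
\end{theorem}

\begin{proof}
Take a time at which $\|w\|_\infty\le R$, with $R\ge C_0M^5$, as the origin, and apply Proposition \ref{prop:local}. Then $\|w\|_\infty\le2R$ on $[0,T]$, and $(\partial_t+H)(w+\Theta)=-w^3$. Let $y(t)=(R^{-2}+2t)^{-1/2}$, so that $y'=-y^3$, and set
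\[
\phi=w+\Theta-\sup|\Theta|-y\le w-y .
\]
Then $\phi(0)\le0$ and
\[
(\partial_t+H)\phi\le y^3-w^3\le-(w^2+wy+y^2)\phi .
\]
The comparison principle for bounded solutions gives $\phi\le0$. The same argument applies to $-w$. If $C_0$ is large, it follows that
\[
\|w(T)\|_\infty\le(1+2c)^{-1/2}R+CM^2R^{3/5}\le(1-\tfrac c2)R .
\]
Start at a small time $s_0>0$, with $R_0\ge\max(\|w(s_0)\|_\infty,C_0M^5)$, and iterate with
\[
s_{k+1}=s_k+cR_k^{-2},\qquad R_{k+1}=\max\big((1-\tfrac c2)R_k,\,C_0M^5\big).
\]
The solution exists up to time $L$, and $\|w\|_\infty\le2R_k$ on $[s_k,s_{k+1}]$. If $R_k>C_0M^5$, a geometric sum gives $s_{k+1}-s_0\lesssim R_k^{-2}$. Hence $\|w(t)\|_\infty\lesssim(t-s_0)^{-1/2}+M^5$, and we let $s_0\to0$.

For the second bound, apply Proposition \ref{prop:local} from time $t-T$, with $R=C(t_0)M^5$ so large that $T\le t_0/2$. Then \eqref{eq:decay} and \eqref{eq:besov} give $\|U(t)\|_{\B^{1-2\ka}}\lesssim RT^{-1/2}\lesssim R^2$.
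\end{proof}

\subsection{Stability}

\begin{proposition}\label{prop:stab}
Let $w_1,w_2$ be solutions whose data have size $M$ on $[0,L+1]$, and which satisfy $\|e^{-tH}w_i(0)\|_\infty\le Mt^{-\sigma}$ for $t\le1$. Put $v=w_1-w_2$ and
\[
\dd=|\bZ_1-\bZ_2|_{L+1}+\sup_{t\le L+1,\,r\le1}r^{1/4}\|h_1(t)-h_2(t)\|_r+\sup_{t\le1}t^\sigma\|e^{-tH}v(0)\|_\infty .
\]
For $0<t_0<L$, there is $C=C(M,L,t_0)$ such that:
\begin{itemize}
\item[(a)] $\|v(t)-e^{-tH}v(0)\|_\infty\le C\dd$ on $(0,L]$, and $\|U_1-U_2\|_{\B^{1-2\ka}}\le C\dd$ on $[t_0,L]$;
\item[(b)] if the two solutions have the same data, then $|v(t,x)|\le C\dd\jx^{-8/5}$ on $[t_0,L]$.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume $\dd>0$. Apply Proposition \ref{prop:local} to the pair $w=(w_1,w_2)$ with $\omega=1/\dd$. The data have size $M+1$. The assumption on $w(0)$ holds for large $R=R(M)$, because $RT^\sigma=c^\sigma R^{1-2\sigma}$. This proves the first bound on an interval $(0,T]$.

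After time $T$, both components are bounded by Theorem \ref{thm:cdfi}. If $\|v(s)\|_\infty\le\dd'$ with $\dd'\ge\dd$, restart at time $s$ with $\omega=1/\dd'$. Then $\|v\|_\infty\le C\dd'$ on an interval whose length depends only on $M$. Finitely many steps prove the first bound.

For $t\ge t_0/2$, restart shortly before $t$ with $\omega=1/(C\dd)$. By \eqref{eq:decay} with $\theta=\frac12-\ka$, we get the second bound in (a), and also $\jx^{4/5}|U_1-U_2|\le C\dd$. In case (b) we have $U_1-U_2=v$. We can therefore restart once more, now with $\omega=\jx^{4/5}/(C\dd)$, and \eqref{eq:decay} gains another factor $\jx^{-4/5}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}$(ii)$}

Here $h=0$ and $w^{(n)}(0)=u-Z^{(n)}(0)$. By \eqref{eq:besov} and Proposition \ref{prop:diagrams}, Proposition \ref{prop:stab} applies almost surely to $w^{(n)}$ and $w^{(n')}$, with $\dd\to0$ as $n,n'\to\infty$. In the decomposition
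\[
X^{(n)}_t-e^{-tH}u=\big(Z^{(n)}(t)-e^{-tH}Z^{(n)}(0)\big)+\big(w^{(n)}(t)-e^{-tH}w^{(n)}(0)\big),
\]
the first term converges in $\mathcal C([0,T];\B^{-\frac12-2\ka})$ and the second in $\mathcal C([0,T];L^\infty)$. As $\ka$ is arbitrary, this is the asserted convergence. It is uniform for $u$ in bounded sets, and the limit does not depend on $\psi$. We may thus take $\psi=0$ when we study the limit.

Each $U^{(n)}$ is continuous in $L^\infty$ and bounded in $\B^{1-2\ka}$ on $[t_0,T]$. For $\eta>2\ka$, the sequence therefore converges to a limit $U$ in $\mathcal C([t_0,T];\B^{1-\eta})$. By Theorem \ref{thm:cdfi}, it also converges in $L^1(\Omega)$.

Let $\mathcal F_+$ be generated by the noise at positive times. Conditioning on $\mathcal F_+$ fixes $X^{(n)}$. It maps $Z^{(n)}$ to the regularization $\Psi^{(n)}$ of $\Psi$, extended by zero to negative times, and maps $\wick{(Z^{(n)})^3}$ to $\wick{(\Psi^{(n)})^3}$. Hence it maps $Y^{(n)}$ to the regularization of $\Upsilon$, which therefore converges. In the limit,
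\[
X^u-\Psi+\Upsilon=\E[U\,|\,\mathcal F_+]\in\mathcal C([t_0,T];\B^{1-\eta}).\qquad\qed
\]

\section{Markov property, existence and uniqueness of the invariant measure}\label{sec:inv}

\subsection{Markov property}

For $t>0$, the variable $X^u_t$ takes values in a separable subspace of $\X$, since $\B^{-\frac12-\eta}$ embeds compactly in $\X$ when $\eta<\eps$. By Proposition \ref{prop:stab}, almost surely $X^u_t$ is continuous in $u$, and $X^{(n),u_n}_t\to X^u_t$ whenever $u_n\to u$.

The approximate equation defines a Markov semigroup $P^{(n)}_t$, by uniqueness and the independence of the increments of $W$. For bounded continuous $\Phi$, dominated convergence lets us pass to the limit in
\[
P^{(n)}_{t+s}\Phi(u)=\E\big[P^{(n)}_s\Phi(X^{(n),u}_t)\big].
\]
So $(P_t)$ is a Markov semigroup. Theorem \ref{thm:cdfi} and Proposition \ref{prop:diagrams} give
\begin{equation}\label{eq:moment}
\sup_{u\in\X}\E\|X^u_1\|_\X<\infty .
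\end{equation}

\subsection{A coupling}

\begin{proposition}\label{prop:coupling}
For every $A>0$ there is $\alpha>0$ such that $P_1\Phi(u_0)-P_1\Phi(u_1)\le1-\alpha$ whenever $\|u_0\|_\X,\|u_1\|_\X\le A$ and $\Phi:\X\to[0,1]$ is Borel.
\end{proposition}

\begin{proof}
Choose $M$ so that the event $G=\{\sup_n|\bZ^{(n)}|_2\le M\}$ has probability at least $\frac12$. Fix $n$. Let $X^\theta$ solve \eqref{eq:approx} with initial datum $(1-\theta)u_0+\theta u_1$. It is $\mathcal C^1$ in $\theta$, since the Picard map is polynomial. For $t\le1$, put
\[
\theta(t)=(2t-1)_+,\qquad\widetilde X_t=X_t^{\theta(t)},\qquad h(t)=\theta'(t)\,\partial_\theta X^\theta_t\big|_{\theta=\theta(t)},
\]
and let $h=0$ afterwards. By the chain rule, $\widetilde X$ solves \eqref{eq:approx} with the additional force $h$. It starts at $u_0$ and ends at $\widetilde X_1=X^1_1$.

The force is adapted. By Proposition \ref{prop:stab}(b), $|h|\le C\jx^{-8/5}$ for an almost surely finite $C$. On $G$, this constant depends only on $M$ and $A$. Since $\frac85>\frac32$, there is $N=N(M,A)$ such that $\int_0^1\|h\|_{L^2}^2dt<N$ on $G$. Let $\hat h$ be $h$, switched off when this integral reaches $N$, and set
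\[
D=\exp\Big(-\int_0^1\langle\hat h,dW\rangle-\frac12\int_0^1\|\hat h\|_{L^2}^2dt\Big).
\]
By Girsanov's theorem \cite{DPZ}, $W+\int_0^\cdot\hat h\,dt$ is a cylindrical Wiener process under $D\,d\mathbb P$. Let $X'$ be the solution of \eqref{eq:approx} driven by this process and started at $u_0$. Then $P^{(n)}_1\Phi(u_0)=\E[D\,\Phi(X'_1)]$.

In terms of the original noise, $X'$ solves \eqref{eq:approx} with the force $e^{-\eps_nH}\hat h$. On $G$ we have $\hat h=h$, and
\[
\|h-e^{-\eps_nH}h\|_r\lesssim\min(1,\eps_n/r)\|h\|_\infty\lesssim\eps_n^{1/4}r^{-1/4}.
\]
Proposition \ref{prop:stab}(a) thus gives $\|X'_1-X^1_1\|_\infty\lesssim\eps_n^{1/4}$ on $G$.

Let $D'=\min(D,1)\mathbf 1_G$. For Lipschitz $\Phi$ with values in $[0,1]$,
\begin{align*}
P^{(n)}_1\Phi(u_0)-P^{(n)}_1\Phi(u_1)&\le\E[D-D']+\E\big[D'\big(\Phi(X'_1)-\Phi(X^1_1)\big)\big]\\
&\le1-\E D'+C\eps_n^{1/4}\operatorname{Lip}\Phi .
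\end{align*}
Since $\E D^{-1}\le e^N$, the Cauchy--Schwarz inequality gives $\frac14\le\mathbb P(G)^2\le(1+e^N)\,\E D'$. Letting $n\to\infty$ proves the claim for Lipschitz $\Phi$, with $\alpha=\frac14(1+e^N)^{-1}$. The Borel case follows, because bounded Lipschitz functions are dense in $L^1$ of any finite Borel measure on a metric space.
\end{proof}

\subsection{Existence, uniqueness and convergence}

By \eqref{eq:moment}, there is $A$ such that $\mathbb P(\|X^u_1\|_\X\le A)\ge\frac12$ for every $u$. Two independent solutions thus both lie in this ball at time $1$ with probability at least $\frac14$. Write $\operatorname{osc}=\sup-\inf$. Proposition \ref{prop:coupling} gives $\operatorname{osc}P_2\Phi\le(1-\frac\alpha4)\operatorname{osc}\Phi$, and hence
\[
\operatorname{osc}P_t\Phi\le Ce^{-ct}\operatorname{osc}\Phi
\]
for all bounded Borel $\Phi$.

Since $|P_{t+s}\Phi(u)-P_t\Phi(u)|\le\operatorname{osc}P_t\Phi$, the law of $X^u_t$ converges in total variation. The limit $\nu$ is independent of $u$ and invariant. Every invariant probability measure $\nu'$ satisfies $|P_t\Phi(u)-\int\Phi\,d\nu'|\le\operatorname{osc}P_t\Phi$. This gives $\nu'=\nu$ and the bound by $\|\Phi\|_\infty$ in $(iv)$. The bound by $\operatorname{Lip}\Phi$ follows because $\operatorname{osc}P_1\Phi\lesssim\operatorname{Lip}\Phi$, by \eqref{eq:moment}. \qed

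\section{Non-Gaussianity of the invariant measure}\label{sec:ng}

Start the dynamics from $\nu$, independently of the noise. Then $X_1=Z-Y+U$ has law $\nu$, where $Z,Y,U$ now denote the limits at time $1$. For $0<r\le1$, consider the continuous linear form
\[
\ell F=2(He^{-rH}F)(0).
\]
By \eqref{eq:besov}, Proposition \ref{prop:diagrams}, Lemma \ref{lem:reg} and Theorem \ref{thm:cdfi},
\[
\|\ell Z\|_{L^4(\Omega)}\lesssim r^{-\frac54-\ka},\qquad\|\ell Y\|_{L^4(\Omega)}\lesssim r^{-\frac34-\ka},\qquad\|\ell U\|_{L^4(\Omega)}\lesssim r^{-\frac12-\ka}.
\]
Expand the fourth cumulant $k_4$ of $\ell X_1$ by multilinearity. The term with four factors $\ell Z$ vanishes. Each term containing $\ell U$, or at least two factors $\ell Y$, is $O(r^{-\frac{17}4-4\ka})$. Since $\ell Y$ lies in the third chaos,
\[
k_4=-4\,\E\big[\ell Y\,\wick{(\ell Z)^3}\big]+O\big(r^{-\frac{17}4-4\ka}\big).
\]
Let $g_s=K_{r+s}(0,\cdot)$. The covariance of $\ell Z$ with $Z(1-s,y)$ is $g_s(y)$, and $\ell(e^{-sH}F)=-2\int F\,\partial_sg_s\,dy$. Wick's formula, applied at level $n$ and passed to the limit, gives
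\[
\E\big[\ell Y\,\wick{(\ell Z)^3}\big]=6\int_0^2\!\!\int(-2\partial_sg_s)\,g_s^3\,dy\,ds=3\big(\|g_0\|_{L^4}^4-\|g_2\|_{L^4}^4\big).
\]
As $r\to0$, we have $\|g_0\|_{L^4}^4\simeq r^{-9/2}$, while $\|g_2\|_{L^4}$ stays bounded. Since $\frac{17}4+4\ka<\frac92$, the cumulant $k_4$ is negative for small $r$. So $\nu$ is not Gaussian, and the proof of Theorem \ref{thm:main} is complete. \qed

\appendix

\section{About the diagrams}\label{app:diagrams}

We use Wick's product formula and the equivalence of moments in a finite sum of Wiener chaoses \cite{Nua}. Put $\eta=\ka/5$ and $\mu=\frac14+\eta$.

\subsection{Second moments}

\begin{lemma}\label{lem:moments}
Let $Z$ be a centred Gaussian field with covariance
\[
C(z,z')=\int_0^\infty\zeta(s)K_{s+|t-t'|}(x,x')\,ds,
\]
where $|\zeta(s)|\lesssim1+s^{-2\eta}$ and $\zeta$ vanishes near $0$. Let $|q|\lesssim\jx^{4\mu}$. Define $a$, $b$ and $\bZ$ from $Z$ and $q$ as in Section \ref{sec:local}. Then $\E|\bZ(t,\rho,x)|^2\lesssim1$, uniformly in $t\ge0$, $\rho\le1$ and $x$.
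\end{lemma}

\begin{proof}
Let $d(z,z')=|t-t'|+|x-x'|^2$. By \eqref{eq:K},
\[
|C|\lesssim\int_0^\infty s^{-2\eta}(s+d)^{-3/2}ds\lesssim d^{-2\mu}.
\]
In the same way, $|\nabla_xC|\lesssim d^{-2\mu-\frac12}$ and $|\partial_tC|\lesssim d^{-2\mu-1}$. It follows that
\begin{equation}\label{eq:Cincr}
|C(z,\bar z)-C(z',\bar z)|\lesssim d(z,z')^{\frac12}\big(d(z,\bar z)^{-2\mu-\frac12}+d(z',\bar z)^{-2\mu-\frac12}\big).
\end{equation}
Indeed, use the derivative bounds if $d(z,z')\le d(z,\bar z)/10$, and the bound on $C$ otherwise. We also need the elementary inequality
\begin{equation}\label{eq:gauss}
\int p_s(y')\,|y+y'|^{-2\gamma}dy'\lesssim(s+|y|^2)^{-\gamma}\qquad(0\le\gamma<\tfrac32).
\end{equation}

Without their prefactors, we claim that the six diagrams have $L^2(\Omega)$ norms at most a constant times
\[
\rho^{-\mu},\quad\rho^{-2\mu},\quad\rho^{1-3\mu},\quad\rho^{1-4\mu},\quad\rho^{1-4\mu},\quad\rho^{1-5\mu}.
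\]
This suffices because $5\eta=\ka$. Since $J_\rho=\rho^{-1}\int_0^\infty e^{-s/\rho}e^{-sH}ds$, we may replace $J_\rho$ by $e^{-sH}$. In the resulting bounds, a factor $s^{-\gamma}$ with $\gamma<1$ counts as $\rho^{-\gamma}$.

By Wick's formula, the last three diagrams consist of the counterterms and of terms
\[
I=\int_0^\rho\!dr\!\iint K_s(x,y)K_r(y,y')\,q(y)^iq(y')^{i'}C(z,z')^j\,\wick{Z(z)^kZ(z')^{k'}}\,dy'dy .
\]
Here $z=(t,y)$ and $z'=(t-r,y')$. The number $2i+j+k$ is $1$ or $2$ according as the first factor is $Z$ or $Q$. The number $2i'+j+k'$ is $2$ or $3$ according as the second factor is $\delta_\rho V$ or $\delta_\rho Y$. The first three diagrams have the same form with only one vertex, and are covered by Case 1.

Symmetrization decreases the norm of a kernel. Hence $\E I^2$ is bounded by a constant times the doubled integral in which the two Wick products are replaced by $|C(z,\bar z)|^k|C(z',\bar z')|^{k'}$. By \eqref{eq:K},
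\[
K_s|q(y)|^i\lesssim s^{-2\mu i}p_{4s},\qquad K_r|q(y')|^{i'}|C(z,z')|^j\lesssim r^{-2\mu(i'+j)}p_{4r}.
\]

\smallskip\noindent
\emph{Case 1: $2i'+2j+k'\le3$.} If $k'\le2$, integrating in $y',\bar y'$ by \eqref{eq:gauss} gives
\begin{equation}\label{eq:inner}
(r+\bar r+|y-\bar y|^2)^{-2\mu k'}\le(r\bar r)^{-\mu k'}.
\end{equation}
If $k'=3$, bound one covariance by $|r-\bar r|^{-2\mu}$ first. This gives $|r-\bar r|^{-2\mu}(r+\bar r)^{-4\mu}$, whose integral over $[0,\rho]^2$ is $O(\rho^{2-6\mu})$. In both situations, integrating in $y,\bar y$ gives $s^{-2\mu k}$. Thus
\[
\|I\|_{L^2(\Omega)}\lesssim s^{-\mu(2i+k)}\rho^{1-\mu(2i'+2j+k')},
\]
as required.

\smallskip\noindent
\emph{Case 2: $j=1$ and $2i'+k'=2$.} Here $i=0$ and $k\le1$, and we move one power $\mu$ from $r$ to $s$. If $k'=2$, bound the left-hand side of \eqref{eq:inner} by $(r\bar r)^{-\mu}|y-\bar y|^{-4\mu}$. If $i'=1$, use
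\[
|q(y')|\lesssim\langle y\rangle^{2\mu}\langle y'\rangle^{2\mu}\langle y-y'\rangle^{2\mu},
\]
and absorb the first factor in $K_s$ and the other two in $K_r$. Either way, $\|I\|_{L^2(\Omega)}\lesssim s^{-\mu(k+1)}\rho^{1-3\mu}$.

\smallskip\noindent
\emph{Case 3: $j=2$.} Set $B_r(y,y')=2K_r(y,y')C(z,z')^2$. Then $0\le B_r\lesssim r^{-4\mu}p_r$ and $b=\int_0^\infty\!\int B_r\,dy'dr$. Since $4\mu>1$, the tail $b_\rho=\int_\rho^\infty\!\int B_r\,dy'dr$ is $O(\rho^{1-4\mu})$.

In $Q\delta_\rho V-b$, the double contraction and the counterterm add up to $-b_\rho$. In $Q\delta_\rho Y-3bZ$, they add up to
\[
-3b_\rho Z(z)+3\int_0^\rho\!\!\int B_r(y,y')\big(Z(z')-Z(z)\big)\,dy'dr .
\]
After applying $e^{-sH}$, the first term has norm $O(\rho^{1-4\mu}s^{-\mu})$. For the second, fix $r$. The covariance of the two increments is bounded by applying \eqref{eq:Cincr} twice, with last argument $\bar z$ and then $\bar z'$. Integrate first in $y,\bar y$ by \eqref{eq:gauss}, keeping $y'-y$ and $\bar y'-\bar y$ fixed, and then in these two differences. The variance is $O(r^{-8\mu}r^{\frac12}s^{-2\mu-\frac12})$. Taking the square root and integrating in $r$ gives $\rho^{\frac54-4\mu}s^{-\frac14-\mu}$, as required.
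\end{proof}

\subsection{Proof of Proposition \ref{prop:diagrams}}

For $0\le\vartheta\le\eps_n^{-\eta}$, set
\[
Z^\vartheta=(1-\vartheta)Z^{(n)}+\vartheta Z^{(n+1)},\qquad q^\vartheta=(1-\vartheta)q^{(n)}+\vartheta q^{(n+1)}.
\]
The covariance of $Z^\vartheta$ has the form in Lemma \ref{lem:moments}, with
\[
2\zeta=(1-\vartheta)^2\mathbf 1_{s\ge2\eps_n}+2\vartheta(1-\vartheta)\mathbf 1_{s\ge3\eps_n/2}+\vartheta^2\mathbf 1_{s\ge\eps_n}.
\]
This equals $1$ for $s\ge2\eps_n$ and is $O(\eps_n^{-2\eta})$ elsewhere. Also, $\psi(0)=0$ gives $|q^{(n)}|\lesssim\eps_n^{2\eta}|x|^{4\mu}$ for any fixed $\psi$. So the lemma applies uniformly in $n$ and $\vartheta$.

The corresponding list $\bZ^\vartheta(t,\rho,x)$ is an $L^2(\Omega)$-valued polynomial in $\vartheta$ of degree at most $5$. It is bounded on $[0,\eps_n^{-\eta}]$, so its values at $0$ and $1$ differ by $O(\eps_n^\eta)$. By the equivalence of moments,
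\begin{equation}\label{eq:pointwise}
\sup_{t,\rho,x}\big\|(\bZ^{(n+1)}-\bZ^{(n)})(t,\rho,x)\big\|_{L^p(\Omega)}\lesssim_p\eps_n^\eta .
\end{equation}

A crude bound now suffices to take the supremum inside. For even $k\ge2$, the space $\mathcal H^k=D(H^{k/2})=\{f\in W^{k,2}:\jx^kf\in L^2\}$ is an algebra. The operators $e^{-rH}$ and $J_r$ are contractions on it, and are Lipschitz in $r\ge0$ as maps from $\mathcal H^{k+2}$ to $\mathcal H^k$.

By the Hermite expansion and Kolmogorov's criterion, the norm of $Z^{(n)}$ in $\mathcal C^{1/4}([-1,L];\mathcal H^8)$ is $O(\eps_n^{-N})$ in every $L^p(\Omega)$, with $N$ independent of $p$. After increasing $N$, the same bound holds in $\mathcal H^8$ for $q$, for $a=\E Z^2$, and for $b=\int_0^\infty\E[\wick{Z^2}\,S_r\wick{Z^2}]\,dr$. Recall that $\delta_\rho Y=\rho\int_0^1S_{\rho s}(Z^3-3(a-q)Z)\,ds$. It follows that $\bZ^{(n)}$ is $\ka$-H\"older on $[0,L]\times[0,1]$ with values in $\mathcal H^4$. Its H\"older norm $\mathcal K_n$ satisfies $\|\mathcal K_n\|_{L^p(\Omega)}\lesssim_p\eps_n^{-N}$, for a larger $N$ that is still independent of $p$. In particular, $|\bZ^{(1)}|_L$ has moments of all orders.

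The $\mathcal H^4$ norm controls $\|\jx f\|_\infty+\|\nabla f\|_\infty$. Take a grid of mesh $\eps_n^{(N+1)/\ka}$ in
\[
[0,L]\times[0,1]\times\{|x|\le\eps_n^{-N-1}\}.
\]
It has $O(\eps_n^{-N'})$ points. The supremum of $|\bZ^{(n+1)}-\bZ^{(n)}|$ exceeds its maximum on the grid by at most $C\eps_n^{N+1}(\mathcal K_n+\mathcal K_{n+1})$. By \eqref{eq:pointwise},
\[
\big\|\,|\bZ^{(n+1)}-\bZ^{(n)}|_L\big\|_{L^p(\Omega)}\lesssim\eps_n^{\eta-N'/p}+\eps_n .
\]
It suffices to treat $p\ge2N'/\eta$, and then this is $O(\eps_n^{\eta/2})$. \qed

\section{About the renormalizing sequence}\label{app:ct}

We prove Proposition \ref{prop:ct}. By Mehler's formula, $K_s(x,x)$ differs from $(4\pi s)^{-3/2}e^{-s|x|^2}$ by $O(s^{1/2})$ for $s\le1$, uniformly in $x$. Both are uniformly integrable on $[1,\infty)$. Hence
\[
a(x)=\frac1{16\pi^{3/2}}\int_{2\eps_n}^\infty s^{-3/2}e^{-s|x|^2}ds+O(1).
\]
The expansion of $a$ follows from $\int_0^\infty s^{-3/2}(1-e^{-s|x|^2})\,ds=2\sqrt\pi|x|$.

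For $b$, set $\tau=\jx^{-2}\ge\eps_n/2$, and write $b=\int_0^\infty\beta(r)\,dr$ with
\[
\beta(r)=2\int K_rC_r^2\,dy,\qquad C_r=\frac12\int_{r+2\eps_n}^\infty K_s\,ds\lesssim(r+\eps_n)^{-1/2}.
\]
By \eqref{eq:K}, $\int K_r(x,y)\,dy\lesssim\min(1,\tau/r)$. So the ranges $r\le\eps_n$ and $r\ge\tau$ contribute $O(1)$, and we may assume $\eps_n<\tau$. The Feynman--Kac formula gives
\[
0\le p_s(x-y)-K_s(x,y)\lesssim\min(1,s/\tau)\,p_{2s}(x-y).
\]
Let $G_r(y)=\frac12\int_r^\infty p_s(y)\,ds=\operatorname{erf}\big(|y|/(2\sqrt r)\big)/(8\pi|y|)$. Then $|C_r(x,y)-G_r(x-y)|\lesssim\eps_nr^{-3/2}+\tau^{-1/2}$. For $\eps_n\le r\le\tau$, this yields
\[
\Big|\beta(r)-2\int p_rG_r^2\,dy\Big|\lesssim\eps_nr^{-2}+(r\tau)^{-1/2},
\]
and the integral of the right-hand side over $[\eps_n,\tau]$ is $O(1)$. Finally, $p_r=-2\partial_rG_r$, so Frullani's formula gives
\[
2\int_{\eps_n}^\tau\!\!\int p_rG_r^2\,dy\,dr=\frac43\int\big(G_{\eps_n}^3-G_\tau^3\big)\,dy=\frac43\cdot\frac{4\pi}{(8\pi)^3}\cdot\frac12\ln\frac\tau{\eps_n}.
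\]
This equals $-\frac1{96\pi^2}\ln(2^{-n/2}\jx)$. \qed

\end{document}
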